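\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Lop}{{\cal L}}
\begin{document}
\title{Exact convergence rates for the spectral determinant of the noisy logistic map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The escape rate of a noisy map can be computed from finitely many traces by truncating the cumulant expansion $\sum C_nz^n$ of its spectral determinant. For the map $\lambda x(1-x)$ with Gaussian noise of strength $\sigma$, rapid convergence has been observed numerically for strong noise, while the intermittent case with weak noise was left open. Here it is proved that $\ln|C_n|\leq-\frac14n^2[\ln(16\lambda^2\sigma^2n)-\frac32]+o(n^2)$ for all $\lambda,\sigma>0$. Equality holds for every $\sigma$ if $\lambda\leq2$, and otherwise for every $\sigma$ outside a set of Hausdorff dimension zero; the decay of the eigenvalues follows. At the intermittent values $\lambda=1$ and $\lambda=3$ the number of traces required has a sharp threshold, an explicit multiple of $\sigma^{-1/2}$ and $\sigma^{-2/3}$ respectively. Below it the computed escape rate has the wrong sign, and above it the error is smaller than any power of $\sigma$.
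\end{abstract}
\maketitle

\section{Introduction}
Long time properties of a chaotic system can be read off the leading zero of a spectral determinant $\sum C_nz^n$, whose coefficients are built from traces of the evolution operator~\cite{AAC}. The method is practical because few traces are needed. For analytic expanding maps in one dimension $C_n=O(e^{-cn^2})$~\cite{Ru,BJ}, and lower bounds on the spectrum are known for a dense set of such maps of the circle~\cite{BN}. A marginal fixed point spoils this convergence, and the determinant must then be regularized~\cite{Rugh}.

Less is known in the presence of noise. Weak noise expansions are available for hyperbolic repellers~\cite{CDMV1,CDMV2} and for activated escape~\cite{DG}. There are zero noise limits for the eigenvalues of circle maps with hyperbolic cycles~\cite{Ma}, rigorous Fourier approximations of noisy operators~\cite{GLMN}, and scaling laws for the slowest time scales near a tangent bifurcation~\cite{HHS,HS}. None of these gives the rate of convergence of the noisy determinant.

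That rate was studied by Dettmann~\cite{De}, who integrated the first five traces of the noisy logistic map numerically. He found $C_5$ to be very small for strong noise, and at $\lambda=5$ for each noise level tried. At $\lambda=1$ and $\lambda=3$ with weak noise he saw no convergence, and posed the intermittent case as an open problem. Two questions are answered here:

{\it What is the true rate of convergence at a given noise level, and how many traces are needed at an intermittent point as the noise vanishes?}

For the first, $C_n$ is compared with a solvable integral of Muttalib--Borodin type~\cite{Mu,Bo} by means of the Harish-Chandra formula. The lower bound is extended to almost all parameters by potential theory, an idea used for deterministic maps in Ref.~\cite{BN}. For the second, the operator is conjugated to a nearly symmetric one, in analogy with the reduction of a Fokker--Planck equation to Schr\"odinger form~\cite{HS}. The spurious zeros found below the threshold resemble those of the truncated exponential series~\cite{Sz}.

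Section~\ref{form} defines the determinant and its truncations. Section~\ref{meth} derives the estimates on which the rest depends. The two theorems are stated, proved and discussed in Section~\ref{res}.

\section{Formalism}\label{form}
Consider $x_{k+1}=f(x_k)+\sigma\xi_k$ on the real line, with $f(x)=\lambda x(1-x)$, $\lambda,\sigma>0$, and independent standard Gaussian $\xi_k$. The evolution operator $\Lop$ has kernel $\delta_\sigma(y-f(x))$, where $\delta_\sigma(y)=e^{-y^2/2\sigma^2}/(\sigma\sqrt{2\pi})$. Its traces and determinant are
\begin{gather}
\tr\Lop^k=\int\prod_{j\ {\rm mod}\ k}\delta_\sigma(x_{j+1}-f(x_j))\,dx_j>0,\label{trace}\\
D(z)=\exp\Big(-\sum_{k\geq1}\frac{z^k}{k}\tr\Lop^k\Big)=\sum_{n\geq0}C_nz^n.\label{det}
\end{gather}

The substitution $x=\frac12-\sigma v$ gives unit noise and the map
\begin{equation}
g(v)=\frac{v^2}{\epsilon}+b,\qquad\epsilon=\frac1{\lambda\sigma},\qquad b=\frac{2-\lambda}{4\sigma}.
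\end{equation}
The kernel $\delta_1(v'-g(v))e^{(v^2-v'^2)/4}$ is a Gaussian in $v'-\frac23g(v)$ times $e^{v^2/4-g(v)^2/6}$, hence a Schwartz function. So $\Lop$ is trace class on $L^2(e^{-v^2/2}dv)$. By the theorems of Lidskii and Fredholm~\cite{Si}, $D(z)=\prod_j(1-z\nu_j)$ with eigenvalues $|\nu_0|\geq|\nu_1|\geq\cdots$, and
\begin{equation}
(-1)^nC_n=\frac1{n!}\int_{\mathbb R^n}\det[\delta_1(v_i-g(v_j))]\,dv.\label{fred}
\end{equation}

Since the kernel is positive, Jentzsch's theorem shows that $\nu_0$ is positive, simple and strictly largest in modulus. The positive eigenfunction of the transposed operator lies in $L^2(e^{v^2/2}dv)\subset L^1$. By the eigenvalue equation it is continuous and vanishes at infinity, and evaluating that equation at its maximum gives $\nu_0<1$.

The leading zero is $z_0=1/\nu_0$ and the escape rate is $\gamma=\ln z_0>0$. The first $n$ traces determine $D_n(z)=\sum_{k\leq n}C_kz^k$, and hence the approximation
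\begin{equation}
\gamma_n=\ln\min\{|z|:D_n(z)=0\}.
\end{equation}
Below, $M(r)=\max_{|z|=r}|D(z)|$, $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and $K,c$ are positive constants that may change from line to line.

\section{Analytical methods}\label{meth}
\subsection{Fixed noise}

{\bf Lemma 1.} {\it The coefficients satisfy $(-1)^nC_n=A_n\epsilon^{n^2/2}G_n(\epsilon,b)$, where
\begin{equation}
A_n=\prod_{j=0}^{n-1}\frac{\sqrt\pi\,2^{-5j/2-3/4}}{\Gamma(j/2+3/4)},\label{An}
\end{equation}
$G_n$ is entire on $\mathbb C^2$, and $G_n(0,0)=1$. With $\rho^2=\max(|\epsilon|,|b|)$,
\begin{equation}
\ln|G_n|\leq6\rho n^{7/4}+552\rho^4n.\label{up}
\end{equation}
If $\epsilon>0$ and $b\geq0$, then $G_n>0$ and}
\begin{equation}
\ln G_n\geq-2\rho^2n^{3/2}-\rho^4n.\label{low}
\end{equation}

{\it Proof.} As $g$ is even, changing the sign of $v_i$ in (\ref{fred}) affects only row $i$. The integral may therefore be restricted to $\mathbb R_+^n$, with the entries replaced by
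\[
\sqrt{2/\pi}\,e^{-[v_i^2+g(v_j)^2]/2}\cosh(v_ig(v_j)).
\]
Write $\Delta(u)=\prod_{i<j}(u_j-u_i)$, with powers of vectors taken componentwise. The Harish-Chandra formula for $O(2n)$ (Ref.~\cite{PEDZ}, Sec.~2.3) states that
\begin{gather*}
\det[\cosh u_iw_j]=\frac{\Delta(u^2)\Delta(w^2)}{\prod_{j<n}(2j)!}\,H(u,w),\\
H(u,w)=\int_{O(2n)}e^{\frac12\tr(\hat uO\hat w^TO^T)}dO.
\end{gather*}
Here $dO$ is normalized Haar measure, $\hat u$ is block diagonal with blocks $\left(\begin{smallmatrix}0&u_i\\-u_i&0\end{smallmatrix}\right)$, and the constant is fixed by letting $u,w\to0$. Putting $v=\sqrt\epsilon\,y$ gives
\[
(-1)^nC_n=\frac{(2/\pi)^{n/2}\epsilon^{n^2/2}}{\prod_{j<n}(2j)!}\,I_n(\epsilon,b),
\]
where
\begin{multline*}
I_n=\frac1{n!}\int_{\mathbb R_+^n}\Delta(y^2)\,\Delta((y^2+b)^2)\,H(\sqrt\epsilon\,y,y^2+b)\\
\times\prod_ie^{-[\epsilon y_i^2+(y_i^2+b)^2]/2}\,dy.
\end{multline*}
Define $G_n=I_n(\epsilon,b)/I_n(0,0)$. Andr\'eief's identity and $\det[\Gamma(a_j+k)]=\Delta(a)\prod_j\Gamma(a_j)$ give
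\begin{align*}
I_n(0,0)&=\det\Big[\int_0^\infty y^{2j+4k}e^{-y^4/2}dy\Big]_{0\leq j,k<n}\\
&=\prod_{j<n}2^{j/2-7/4}\,j!\,\Gamma(j/2+1/4),
\end{align*}
and the duplication formula yields (\ref{An}).

Now let $\epsilon,b$ be complex, and put $Y_i=y_i+\rho$. Since $|y_i^2-y_j^2|\leq|Y_i^2-Y_j^2|$ and $|y_i^2+y_j^2+2b|\leq Y_i^2+Y_j^2$, the product of Vandermonde factors has modulus at most $\Delta(Y^2)\Delta(Y^4)$. Von Neumann's trace inequality gives $|H|\leq\exp\sum_i\rho y_i(y_i^2+\rho^2)$. The total exponent for each variable is thus at most
\begin{multline*}
-\tfrac12y^4+\rho y^3+\tfrac32\rho^2y^2+\rho^3y+\tfrac12\rho^4\\
\leq-\tfrac12Y^4+3\rho Y^3\leq-\tfrac12(1-\theta)Y^4+69\rho^4\theta^{-3}
\end{multline*}
for any $0<\theta<1$. The integrand is entire in $(\epsilon,b)$, because $H$ is even in $u$, and this bound shows that $G_n$ is entire too. Extending the $Y$ integral to $\mathbb R_+^n$ and rescaling it gives
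\[
|G_n|\leq(1-\theta)^{-3n^2/4}e^{69n\rho^4\theta^{-3}}.
\]
The choice $\theta=\min(\frac12,4\rho n^{-1/4})$ gives (\ref{up}).

For real $u,w$ the exponent in $H$ has mean zero, so $H\geq1$ by Jensen's inequality. If $\epsilon>0$ and $b\geq0$, the product of Vandermonde factors is at least $\Delta(y^2)\Delta(y^4)$. The remaining exponent is at least $-\frac12(1+\theta)y^4-\frac98\rho^4/\theta-\frac12\rho^4$ for any $\theta>0$. Rescaling with $\theta=\rho^2n^{-1/2}$ gives (\ref{low}). $\square$

\subsection{Weak noise at a marginal fixed point}
Let $\lambda=1$ or $3$, and in the second case use $3x-2$ as the coordinate. The map becomes $f(x)=\Lambda x-x^2$, with noise strength $s$. These and the other constants used below are listed in Tab.~\ref{const}; also put $m=q+1$. All estimates are for small $s$, with constants independent of $s$.

\begin{table}[b]
\begin{tabular}{|c|cccc|c|}\hline
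$\lambda$&$\Lambda$&$q$&$s$&$\beta$&$\Omega$\\\hline
1&$1$&1&$\sigma$&$3/4$&$2^{3/4}\Gamma(5/4)(\pi\sigma)^{-1/2}$\\
3&$-1$&2&$3\sigma$&$2/3$&$\Gamma(7/6)(4\pi)^{-1/2}(3\sigma)^{-2/3}$\\\hline
\end{tabular}
\caption{Constants for the two intermittent cases.\label{const}}
\end{table}

The model for $\Lop$ is the self-adjoint contraction $S$ on $L^2(\mathbb R)$ with kernel
\begin{equation}
w(Y)\delta_s(X-\Lambda Y)w(X),\qquad w(X)=e^{-X^{2m}/4s^2}.
\end{equation}

{\bf Lemma 2.} {\it There is an operator $T=S+E$ with $\|E\|_2\leq K$ and $\tr T^k=\tr\Lop^k$ for all $k\geq2$. In particular, its nonzero eigenvalues are the nonzero $\nu_j$, with multiplicity.}

{\it Proof.} Let $h(x)=x$ for $\Lambda=1$, and $h(x)=x+x^2/2$ for $\Lambda=-1$. In both cases
\begin{equation}
h(f(x))=\Lambda(1-x^q)h(x).\label{h}
\end{equation}

{\it A Lyapunov function.} For $\Lambda=1$ take $U(x)=x$. For $\Lambda=-1$, where there is a second fixed point at $-2$, take
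\[
U(x)=\begin{cases}\min(|h(x)|,1),&x\geq-1,\\
\frac34-\frac14\min((x+2)^2,|x+2|),&x\leq-1.\end{cases}
\]
Then $U$ is Lipschitz, and $U(f(x))<U(x)$ except at fixed points. This is clear for $\Lambda=1$. For $\Lambda=-1$ put $x_1=(\sqrt5-1)/2$ and consider three ranges. On $[-1,x_1]$ it follows from (\ref{h}), since $f(x)\in[-1,\frac14]$. For $x>x_1$ one has $U(x)>0.8$ and $U(f(x))\leq\frac34$. For $x<-1$ the map moves $x$ away from $-2$, staying on the same side and within $(-\infty,0)$, and $U$ decreases under such a move.

Taking account of the growth at infinity, for every $\eta>0$ there is $c_\eta>0$ with
\begin{equation}
U(x)-U(f(x))\geq c_\eta(1+x^2)\label{lyap}
\end{equation}
whenever $x$ is at distance at least $\eta$ from the fixed points.

{\it The conjugation.} Fix a small $\eta$, then a much smaller $\ell$, both independent of $s$. Define
\[
V(x)=\int_0^{U(x)}\min(|a|,\ell)^m\,da.
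\]
The Lipschitz constant of $V$ is at most $K\ell^m$, with $K$ independent of $\eta$ and $\ell$. Multiplying the kernel of $\Lop$ by $e^{[V(y)-V(x)]/s^2}$ leaves (\ref{trace}) unchanged and produces the kernel $e^{-Q/s^2}/(s\sqrt{2\pi})$, where
\[
Q=\tfrac12d^2+V(x)-V(y),\qquad d=y-f(x).
\]
Since $V(f(x))\leq V(x)$, one has $Q\geq d^2/4$ whenever $|d|\geq\eta/2$. There are three further estimates.

(i) If $x$ is at distance at least $\eta$ from the fixed points, (\ref{lyap}) gives $V(x)-V(f(x))\geq\ell^m[c_\eta(1+x^2)-2\ell]$. Also $V(y)-V(f(x))\leq d^2/4+K^2\ell^{2m}$. Hence $Q\geq\frac14d^2+\frac14c_\eta\ell^m(1+x^2)$.

(ii) If $\Lambda=-1$, $|x+2|\leq\eta$ and $|d|\leq\eta/2$, then
\[
V(x)-V(y)=\tfrac14\ell^3[(y+2)^2-(x+2)^2].
\]
Since $|f(x)+2|\geq2|x+2|$, it follows that $Q\geq\frac14d^2+\frac14\ell^3(x+2)^2$.

(iii) If $|x|\leq\eta$ and $|d|\leq\eta/2$, put $\mu=\min(|h(x)|,\ell)^m$. By (\ref{h}), $V(x)-V(f(x))\geq(1-K\eta)\mu^2$ and $|V'(f(x))|\leq(1+K\eta)\mu$. Also $|V''|\leq K\ell$ on $[-2\eta,2\eta]$. Thus
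\[
Q\geq(\tfrac12-K\ell)d^2-(1+K\eta)\mu|d|+(1-K\eta)\mu^2,
\]
which is positive definite in $(|d|,\mu)$.

So $Q$ vanishes only when $x=y$ is a fixed point, and grows at least quadratically in $(x,d)$. By (ii), a neighborhood of $(-2,-2)$ contributes $O(1)$ to the squared Hilbert--Schmidt norm. The region outside fixed neighborhoods of the zeros of $Q$ contributes $O(e^{-c/s^2})$.

{\it The origin.} Make a unitary change of variable by a diffeomorphism of $\mathbb R$ that agrees with $h$ near $0$, and call the resulting operator $T$. Near the origin write $X=h(x)$, $Y=h(y)$, $P=X-\Lambda Y$ and $\kappa=|X|+|Y|$. The Jacobian factor is $1+O(\kappa)$. By (\ref{h}) and $\Lambda^{m+1}=1$,
\begin{align*}
d^2&=[P-X^m+O(X^{m+1})]^2\,[1+O(\kappa)],\\
V(x)-V(y)&=\frac{X^{m+1}-(X-P)^{m+1}}{m+1}\\
&=X^mP+O(\kappa P^2).
\end{align*}
The cross terms cancel, leaving
\[
Q=\tfrac12(P^2+X^{2m})[1+O(\kappa)].
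\]
The corresponding exponent for $S$, namely $\frac12P^2+\frac14(X^{2m}+Y^{2m})$, has the same expansion. In a small fixed neighborhood of the origin the two kernels therefore differ by at most
\[
Ks^{-1}(|X|+|P|)\,e^{-(P^2+X^{2m})/8s^2}.
\]
The integral of the square of this is $O(s^{3/m-1})=O(1)$. Outside that neighborhood $S$ contributes $O(e^{-c/s^2})$. $\square$

{\bf Lemma 3.} {\it For fixed $k\geq1$, as $\sigma\to0$,
\begin{equation}
\frac{\tr\Lop^k}{\Omega}\to\begin{cases}q(k/q)^{-\beta}&\text{if $q$ divides $k$},\\0&\text{otherwise}.\end{cases}\label{trlim}
\end{equation}
Moreover $\gamma\leq Ks^{1/4}$, $\sum_j({\rm Im}\,\nu_j)^2\leq K$, and, uniformly in $k\geq2$,}
\begin{equation}
\sum_j|\nu_j|^k\leq K(\Omega k^{-\beta}+k^2).\label{sum}
\end{equation}

{\it Proof.} Suppose $q$ divides $k$. After the sign changes $X_j\to\Lambda^jX_j$, $\tr S^k$ is an integral over closed Gaussian walks with weight $\prod_jw(X_j)^2$. The weight is at most $k^{-1}\sum_jw(X_j)^{2k}$, so
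\begin{equation}
\tr S^k\leq\delta_{s\sqrt k}(0)\int w^{2k}dX=q\Omega(k/q)^{-\beta}.\label{trS}
\end{equation}
For fixed $k$ this is an asymptotic equality: put $X_0=s^{1/m}a$ and $X_j=X_0+sa_j$, and use dominated convergence. If $q=2$ and $k$ is odd, replacing $w$ by $1$ gives $0\leq\tr S^k\leq\frac12$.

Now $\|S\|_2^2=O(\Omega)$ and $\|T\|\leq K$, so $\tr T^k-\tr S^k=O(\Omega^{1/2})$ for fixed $k\geq2$. Finally $\tr\Lop=\int\delta_s(x-f(x))dx$ equals $\Omega$ for $\lambda=1$ and is bounded for $\lambda=3$. This proves (\ref{trlim}).

Take an orthonormal Schur system $\psi_j$ for $T$. Then $\nu_j=a_j+e_j$, where $a_j=\langle\psi_j,S\psi_j\rangle$ is real and $e_j=\langle\psi_j,E\psi_j\rangle$ satisfies $\sum|e_j|^2\leq K$. This bounds the imaginary parts.

For even $k$, convexity gives $\sum a_j^k\leq\tr S^k$. At most $Kk^2$ indices have $|e_j|>1/k$, and each contributes less than $1$ to (\ref{sum}). On the other indices the $\ell^k$ norm of $(e_j)$ is at most $K/k$. By Minkowski's inequality they contribute at most
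\[
[(\tr S^k)^{1/k}+K/k]^k\leq e^K\max(1,\tr S^k).
\]
With (\ref{trS}) this proves (\ref{sum}) for even $k$. Odd $k$ follow from $|\nu_j|<1$.

To bound $\gamma$, note that for $|x|,|y|\leq s^{3/4}$,
\[
(y-f(x))^2\leq(1+s^{1/2})(y-\Lambda x)^2+2s^{5/2}.
\]
On this square the kernel of $\Lop$ thus dominates the symmetric kernel
\[
\frac{e^{-s^{1/2}}}{s\sqrt{2\pi}}\,e^{-(1+s^{1/2})(y-\Lambda x)^2/2s^2},
\]
whose Rayleigh quotient on the constant function is $1-O(s^{1/4})$. Since $\nu_0=\lim_k(\tr\Lop^{2k})^{1/2k}$, comparison of the integrals (\ref{trace}) gives $\nu_0\geq1-Ks^{1/4}$. $\square$

\section{Results}\label{res}
\subsection{The rate of convergence}
Define
\begin{equation}
\Psi(n)=-\frac{n^2}4\Big[\ln(16\lambda^2\sigma^2n)-\frac32\Big].
\end{equation}

{\bf Theorem 1.} {\it (a) For all $\lambda,\sigma>0$, both $\ln|C_n|$ and $\ln|\gamma_n-\gamma|$ are at most $\Psi(n)+O(n^{7/4})$ as $n\to\infty$.

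(b) For each $\lambda>0$ there is a set $\Sigma_\lambda$ of Hausdorff dimension zero, empty if $\lambda\leq2$, with the following property. For $\sigma\notin\Sigma_\lambda$, both $\ln|C_n|$ and $\ln|\gamma_n-\gamma_{n-1}|$ equal $\Psi(n)+O(n^{7/4}\ln^2n)$, and
\begin{equation}
|\nu_n|^{1/n}\sim\frac{\sqrt e}{4\lambda\sigma\sqrt n}.\label{eig}
\end{equation}

(c) For fixed $\lambda$ and $n$, $C_n\sim(-1)^nA_n(\lambda\sigma)^{-n^2/2}$ as $\sigma\to\infty$.}

{\it Proof.} Stirling's formula gives $\ln(A_n\epsilon^{n^2/2})=\Psi(n)+O(n\ln n)$. Lemma~1 then yields (c), the bound on $C_n$ in (a), and the estimate of $C_n$ in (b) for $\lambda\leq2$.

For $\lambda>2$, regard $G_n$ as an entire function of $\epsilon$, with $b=\lambda(2-\lambda)\epsilon/4$. Fix an integer $R$. By (\ref{up}), $\ln|G_n|\leq Kn^{7/4}$ on $|\epsilon|\leq4R$. Since $G_n(0)=1$, Jensen's formula allows $O(n^{7/4})$ zeros in $|\epsilon|\leq2R$.

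Divide $G_n$ by the Blaschke product of these zeros. By Harnack's inequality the quotient has modulus at least $e^{-Kn^{7/4}}$ on $|\epsilon|\leq R$. Outside discs of radius $r_n=e^{-\ln^2n}$ about the zeros, each Blaschke factor has modulus at least $r_n/3R$ there, so
\[
\ln|G_n|\geq-Kn^{7/4}\ln^2n.
\]
As $\sum n^{7/4}r_n^a<\infty$ for every $a>0$, the points lying in such discs for infinitely many $n$ form a set of dimension zero. The union over $R$ defines $\Sigma_\lambda$.

By Hurwitz's theorem, for large $n$ the zero of $D_n$ of least modulus is $e^{\gamma_n}$, and it tends to the simple zero $z_0$. Therefore
\[
C_ne^{n\gamma_n}=-D_{n-1}(e^{\gamma_n})=-(e^{\gamma_n}-e^{\gamma_{n-1}})[D'(z_0)+o(1)].
\]
Thus $|\gamma_n-\gamma_{n-1}|=|C_n|e^{O(n)}$. This gives the claim on these differences in (b), and summing them completes (a).

It remains to prove (\ref{eig}). For large $x$ put
\[
\tau=-\Psi'(x)=\tfrac12x\ln(16\lambda^2\sigma^2x/e)
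\]
and $\Psi^*(\tau)=\Psi(x)+x\tau$, so that $d\Psi^*/d\tau=x$. Cauchy's inequality at $n=\lfloor x\rfloor$ and termwise summation of (\ref{det}) give
\[
\ln M(e^\tau)=\Psi^*(\tau)+O(x^{7/4}\ln^2x).
\]
Let $J(\tau)=\sum_j\max(0,\tau+\ln|\nu_j|)$. Jensen's formula gives $J(\tau)\leq\ln M(e^\tau)=o(\tau^2)$, and taking $\tau=2j$ shows that $|\nu_j|\leq Ke^{-j}$. The product formula then gives
\[
\ln M(e^\tau)\leq J(\tau)+\sum_j\min(1,e^\tau|\nu_j|)=J(\tau)+O(\tau).
\]
Hence $J=\Psi^*+O(x^{7/4}\ln^2x)$. Now $J$ is convex, and its slope counts the eigenvalues of modulus above $e^{-\tau}$. Difference quotients with step $x^{8/9}$ show that this count is $x+O(x^{8/9})$. So $\ln|\nu_n|=\Psi'(n)+o(n)$, which is (\ref{eig}). $\square$

The decay is thus faster than any $e^{-cn^2}$, and to the accuracy of (b) it depends only on $\lambda\sigma$, whatever the deterministic dynamics. Part (c) gives the strong noise estimate $-\log_{10}|C_5|\approx7.7+12.5\log_{10}(\lambda\sigma)$. At $(\lambda,\sigma)=(1,1)$, $(2,1)$ and $(3,0.3)$ it equals $7.7$, $11.4$ and $7.1$, where Ref.~\cite{De} tabulates $8.5$, $11.8$ and $7.4$.

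\subsection{The intermittent threshold}
With the constants of Tab.~\ref{const}, define
\begin{align*}
u(z)&=\frac1{\Gamma(\beta)}\int_0^\infty\ln|1-z^qe^{-y}|\,y^{\beta-1}dy,\\
F(\tau)&=\frac1{\Gamma(\beta)}\int_0^\infty\ln(1+e^{\tau-y})\,y^{\beta-1}dy.
\end{align*}
The function $u(z)=-{\rm Re\,Li}_{1+\beta}(z^q)$ is continuous and subharmonic, and it is harmonic off the real axis. Its maximum on $|z|\leq e^{\tau/q}$ is $F(\tau)$. Also $u(1)=-\zeta$, where $\zeta$ denotes the Riemann zeta value $\zeta(1+\beta)$.

The function $F$ is strictly convex, with $F'(0)<1$ and $F'(\infty)=\infty$. For $t=F'(\tau)$ with $\tau\geq0$, put $\Phi(t)=F(\tau)-\tau t$. This decreases strictly from $F(0)>0$ to $-\infty$, so there is a unique $t_*$ with
\begin{equation}
\Phi(t_*)=-\zeta.
\end{equation}
The threshold is $N=qt_*\Omega$.

{\bf Theorem 2.} {\it Let $\lambda=1$ or $3$.

(a) As $\sigma\to0$, $\Omega^{-1}\ln|D|\to u$ in $L^1_{\rm loc}(\mathbb C)$. For fixed $y>0$, the number of eigenvalues with $|\nu_j|^q>e^{-y}$ is asymptotic to $q\Omega y^\beta/\Gamma(1+\beta)$.

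(b) For each $\delta>0$ there is $c>0$ such that, for all sufficiently small $\sigma$,}
\begin{align}
\gamma_n&\leq-c&&\text{if }2\leq n\leq(1-\delta)N,\label{fail}\\
|\gamma_n-\gamma|&\leq e^{-\Omega^{1/5}}&&\text{if }n\geq(1+\delta)N.\label{good}
\end{align}

{\it Proof of (a).} By Lemma~3, $\tr\Lop^k\leq K\Omega$ for all $k$. So (\ref{det}) and (\ref{trlim}) give $\Omega^{-1}\ln|D|\to u$ locally uniformly in $|z|<1$. The inequality $|(1-a)e^a|\leq e^{|a|^2/2}$ and (\ref{sum}) give $\ln|D(z)|\leq K\Omega(1+|z|^2)$ everywhere.

A locally bounded above sequence of subharmonic functions that does not tend to $-\infty$ has a subsequence converging in $L^1_{\rm loc}$. On each compact set the upper limit of the maxima is then at most the maximum of the limit (Ref.~\cite{Ho}, Theorem~4.1.9).

Since $\sum({\rm Im}\,\nu_j)^2\leq K$, $D$ has $O(1)$ zeros in any compact set off the real axis. Every limit of $\Omega^{-1}\ln|D|$ is therefore harmonic in the upper and lower half planes. It agrees with $u$ in the unit disc, so it equals $u$. Taking Laplacians gives the eigenvalue count.

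{\it Coefficients.} The convergence just proved and the bound on maxima give
\begin{equation}
\Omega^{-1}\ln M(e^{\tau/q})\to F(\tau).\label{M}
\end{equation}
The largest term $\mu(r)=\max_k|C_k|r^k$ satisfies $(1-r'/r)M(r')\leq\mu(r)\leq M(r)$ for $r'<r$, so it also obeys (\ref{M}). Now $\ln\mu(e^{\tau/q})$ is convex in $\tau$, with slope $k/q$ at a maximizing index $k$. Slopes of convex functions converge where the limit is differentiable. For $\tau>0$ this index therefore satisfies
\begin{equation}
\frac k{q\Omega}\to F'(\tau),\qquad\frac{\ln|C_k|}\Omega\to\Phi(F'(\tau)).\label{index}
\end{equation}

{\it Proof of (\ref{fail}).} If it is false, there is a sequence $\sigma\to0$ with $n\geq2$, $n/q\Omega\to t<t_*$ and $x_\sigma=\min(1,e^{\gamma_n})\to1$. Let $p_k$ be the sum of the $k$th powers of the reciprocal zeros of $D_n$. Then $|p_k|\leq nx_\sigma^{-k}$, and $p_k=\tr\Lop^k$ for $k\leq n$. Taking $k=q$ in (\ref{trlim}) shows that $t\geq1$. Hence $t=F'(\tau)$ with $\tau>0$, and $r=e^{\tau/q}>1$.

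Consider the entire function
\[
W(z)=z^{-n-1}[D(z)-D_n(z)].
\]
On compact subsets of $0<|z|<1$,
\[
\Big|\ln\frac{D_n}D\Big|\leq\sum_{k>n}\frac{|\tr\Lop^k-p_k|}k|z|^k\leq K\Omega\Big(\frac{|z|}{x_\sigma}\Big)^{n+1}.
\]
The right side tends to zero, so $|W|\leq|D|e^{o(\Omega)}$ there. Since $u(1)<\Phi(t)$, there is a fixed small disc inside the unit disc, close to $1$, on which $|W|\leq e^{\Omega(\Phi(t)-c)}$.

Cauchy's inequality $|C_k|\leq M(r)r^{-k}$ and (\ref{M}) give $|W|\leq e^{\Omega(\Phi(t)+o(1))}$ on $|z|\leq R$, for a fixed $R\in(1,r)$. The harmonic measure of the small disc, within $|z|<R$, is bounded below on the unit circle. The two-constants theorem therefore gives $|W|\leq e^{\Omega(\Phi(t)-c')}$ on the unit circle, for some $c'>0$.

Consequently $|C_k|\leq e^{\Omega(\Phi(t)-c')}$ for every $k>n$. This contradicts (\ref{index}) applied at a value slightly larger than $\tau$.

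{\it Proof of (\ref{good}).} Put $\omega=e^{-2\Omega^{1/5}}$, $z_1=z_0e^{-\omega}$ and $k_1=\lceil\Omega^{1/3}\rceil$. Split the series (\ref{det}) for $\ln D(z_1)$ at $k_1$.

For $k\leq k_1$, Lemma~3 gives $\tr\Lop^k\leq K\Omega k^{-\beta}$, and $z_0^{k_1}\to1$ because $k_1\gamma=O(s^{1/36})$. By (\ref{trlim}) and dominated convergence these terms contribute $-\Omega(\zeta+o(1))$. For $k>k_1$, since $|z_0\nu_j|\leq1$,
\[
z_0^k\,\tr\Lop^k\leq\sum_j|z_0\nu_j|^{k_1}\leq K\Omega^{7/9}.
\]
These terms contribute $O(\Omega^{7/9}|\ln\omega|)=o(\Omega)$. All traces are positive, so
\begin{equation}
|D(z)|\geq D(z_1)=e^{-\Omega(\zeta+o(1))}\quad\text{for }|z|\leq z_1.\label{floor}
\end{equation}

Let $t=(1+\delta)t_*=F'(\tau)$ and $r=e^{\tau/q}>1$. For $|z|\leq z_0$, Cauchy's inequality gives $|D-D_n|\leq KM(r)(z_0/r)^n$. For $n\geq qt\Omega$, (\ref{M}) and (\ref{floor}) then give, uniformly in $n$,
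\[
\ln\frac{|D(z)-D_n(z)|}{D(z_1)}\leq\frac n{qt}[\Phi(t)+\zeta+o(1)]\leq-cn.
\]
It follows that $D_n$ has no zero in $|z|\leq z_1$, and that $|D_n(z_1)|\geq e^{cn/2}|D_n(z_0)|$.

Let $d$ be the distance from $z_0$ to the nearest zero of $D_n$. If $d>0$, factorizing $D_n$ gives
\[
e^{cn/2}\leq\Big(1+\frac{z_0-z_1}d\Big)^n,
\]
so in any case $d\leq K\omega$. Hence $z_1<e^{\gamma_n}\leq z_0+K\omega$, which implies (\ref{good}). $\square$

Theorem~2 accounts for the failure of a fixed number of traces reported in Ref.~\cite{De}. At $\sigma=0.01$ the scale $\Omega$ is about $8.6$ for $\lambda=1$ and $2.7$ for $\lambda=3$, in line with the poorer behavior seen there at $\lambda=1$. For weaker noise the order is eventually reversed, since $\sigma^{-2/3}$ outgrows $\sigma^{-1/2}$.

In conclusion, the cumulant expansion of the noisy logistic map converges at every noise level, at a rate known exactly to order $n^2$ in the exponent for almost all parameters. At $\lambda=1$ and $3$ noise restores convergence at a cost that grows as an explicit power of $1/\sigma$.

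Some points remain open. It is not shown whether $\Sigma_\lambda$ is empty for $\lambda>2$. The error terms in Theorem~1 are not uniform as $\sigma\to0$, so the uniformity observed at $\lambda=5$ is not addressed. The bound (\ref{good}) concerns the absolute error, which says little about the relative error when escape is activated, as at $\lambda=3$. Finally, marginal cycles with chaotic reinjection, such as the one that opens the period three window, admit no Lyapunov function of the kind used in Lemma~2 and need a different argument.

\end{document}
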